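\documentclass[11pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\tht}{\theta^\dagger}

\title{Deterministic Parameter Recovery for Chaotic Systems\\ without a Noise Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Carlson and Hoffmann found numerically that parameter recovery by nudging outperforms ensemble methods on the Lorenz '63 and two-layer Lorenz '96 systems when the noise is small. Its error, however, levels off at a value that grows with the noise. We construct a deterministic nudging algorithm that provably has no such floor. From a record of length $T$ with noise intensity $\gamma$, its mean square error is $O(\gamma^2/T)$, plus a transient and the truncation error of the time integrator. The algorithm needs no initial guess and no knowledge of the noise law beyond a variance bound, and it can run online at constant cost per observation. For both systems the result holds at every noise intensity. It covers all three Lorenz '63 parameters from one observed coordinate, and all four Lorenz '96 damping coefficients along every trajectory. A matching minimax lower bound shows that no algorithm, deterministic or stochastic, has a better worst-case rate for these two problems.
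\end{abstract}

\section{Introduction}

The constants in a physical model usually have to be inferred from noisy measurements of part of its state. Data assimilation (DA) by nudging \cite{AOT} suggests an inexpensive way to do this: relax a copy of the model toward the data, and read the parameter error from the remaining misfit. The CHL \cite{CHL}, PWM \cite{PWM} and AV \cite{NWC} algorithms for parameter recovery (PR) all work in this way.

Wang, Carlson and Hoffmann \cite{WCH} compared these algorithms with ensemble and particle methods. The deterministic algorithms were much faster, and more accurate at low noise. Their advantage in accuracy disappeared as the noise grew. At noise standard deviation $0.1$, the mean errors of CHL, PWM and AV for a Lorenz '96 coefficient of size $1.2$ were $11.96$, $0.29$ and $2.14$, against $0.057$ for ensemble Kalman inversion. On Lorenz '63, CHL did not converge at that noise level. That paper leaves open the analysis of the mean and variance of these algorithms and their variants, the case of nonlinear parameter dependence, and identifiability for Lorenz '96.

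The convergence theorems for nudging-based PR in \cite{CHLMNW,MMW,NW} assume exact observations. Ahmad, Biswas and Hoffman \cite{ABH} minimize a time-averaged nudging misfit, an idea that also appears in \cite{PJK}. They prove local error estimates for Lorenz '63 under nondegeneracy conditions and test noisy data numerically. This is the closest method to ours. For noisy data, nudging \cite{BOT,LS} and adaptive observers \cite{GL} have been analyzed in terms of convergence to a neighborhood of the truth. Noise bias and its correction have been studied for regressions on measured states and their derivatives \cite{Holte,MB,KL}. Our difficulty is that the hidden variables depend nonlinearly on the whole history of the noisy data.

We arrange the computation so that each observation enters only to the first power, multiplied by quantities computed from earlier observations. The squared misfit seems to violate this rule. We therefore never square the nudged state $v$, and instead evolve $vv^T$ as a separate unknown. The resulting cost is exactly unbiased for its noise-free counterpart. Several ingredients are classical: inserting data into nonlinear terms \cite{PC}, observers that are linear in the parameters \cite{Kreis}, tensor lifts of bilinear systems \cite{Brockett}, and estimation from an unbiased version of a noise-free criterion \cite{Nakamura}. To our knowledge, the resulting algorithm and the following results are new.

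\begin{itemize}
\item The mean square parameter error is $O(\gamma^2/T)$, apart from terms that do not involve the noise. The parameters may enter nonlinearly (Theorem~\ref{thm:main}), and the rate is attained online (Corollary~\ref{cor:online}).
\item For Lorenz '63 the hypotheses hold at every noise intensity, for almost every trajectory attracted to the Lorenz attractor (Theorem~\ref{thm:63}).
\item For the energy-conserving Lorenz '96 model with the constants of \cite{WCH}, they hold at every noise intensity and for every trajectory. This proves the identifiability presumed there (Theorem~\ref{thm:96}).
\item The rate $\gamma^2/T$ is minimax optimal (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:setup} describes the models and the algorithm, and Section~\ref{sec:results} states the results. The proofs are in Appendices~\ref{app:main}--\ref{app:lower}. The paper is analytical and reports no experiments.

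\section{Background and Setup}\label{sec:setup}

\subsection{The Chaotic Systems}

Let $P$ select the $m$ observed coordinates of $u\in\R^n$, and write $x=Pu$. A function of two vector arguments is \emph{bi-affine} if it is affine in each when the other is fixed. We consider
\begin{equation}\label{eq:true}
\dot u=f_\theta(u)=\mathcal F_\theta(Pu,u),\qquad \mathcal F_\theta \text{ bi-affine}.
\end{equation}
A quadratic system has this form whenever each quadratic term contains an observed factor. The coefficients depend smoothly on $\theta$, which ranges over a compact box $\Theta\subset\R^d$ of any size. The true value is $\tht$.

Fix $R>0$. A pair $(\tht,u(0))$ is \emph{admissible} if $\tht\in\Theta$ and $|u(t)|\le R$ for all $t\ge0$. The admissible pairs form a compact set.

\subsubsection{Lorenz '63 System}

In the system $\dot x_1=\sigma(x_2-x_1)$, $\dot x_2=x_1(\rho-x_3)-x_2$, $\dot x_3=x_1x_2-\beta x_3$, we observe only $x=x_1$. Put $u=(x_1,\sigma x_2,\sigma x_3)$, $r=\sigma\rho$ and $\theta=(\sigma,r,\beta)$. Then \eqref{eq:true} holds with
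\[
\mathcal F_\theta(x,v)=(v_2-\sigma x,\;\; rx-v_2-xv_3,\;\; xv_2-\beta v_3).
\]
We take $\Theta\subset(0,\infty)^3$, so error bounds for $\theta$ transfer to $(\sigma,\rho,\beta)$. If some of $\sigma,\rho,\beta$ are known, we restrict $\theta$ to the corresponding affine subspace. The standard values are $(\sigma,\rho,\beta)=(10,28,8/3)$.

\subsubsection{Lorenz '96 System}

The two-layer model \cite{CM} on $N\ge4$ cyclically indexed sites is
\begin{equation}\label{eq:96}
\dot u_i=u_{i-1}(u_{i+1}-u_{i-2})+\sum_j\lambda_{ij}u_iu_{ij}-\theta_iu_i+F,\qquad
\dot u_{ij}=-d_ju_{ij}-\lambda'_{ij}u_i^2 .
\end{equation}
Here $F>0$, $\theta_i>0$, $\lambda_{ij}\neq0$, and the finitely many $d_j$ are positive and distinct. We observe $x_i=u_i$, and any nonempty set of the $\theta_i$ may be unknown. The components of $\mathcal F_\theta(x,v)$ are
\[
x_{i-1}(v_{i+1}-v_{i-2})+x_i\sum_j\lambda_{ij}v_{ij}-\theta_ix_i+F
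\qquad\text{and}\qquad -d_jv_{ij}-\lambda'_{ij}x_iv_i .
\]
If $\lambda=\lambda'$, the nonlinearity conserves energy and every solution is bounded.

The constants in \cite{WCH} are $N=4$, $F=5$, $(d_j)=(0.2,0.5,1,2,5)$, $\tht_i=1+0.7\cos(2\pi i/5)$, and couplings $\lambda_k=0.1+0.25\cos(2\pi k/5)$. The equations printed there have $\lambda_{ij}=\lambda_i$ and $\lambda'_{ij}=\lambda_j$, which does not conserve energy. By the \emph{standard model} we mean either conservative reading, $\lambda_{ij}=\lambda'_{ij}=\lambda_i$ or $\lambda_{ij}=\lambda'_{ij}=\lambda_j$. Parts (a) and (b) of Theorem~\ref{thm:96} also cover the printed equations.

\subsection{Data Assimilation Algorithm}

We treat both observation models of \cite{WCH}.
\begin{itemize}
\item \emph{Discrete data:} $y_k=x_k+\eta_k$, where $x_k=x(t_k)$ and $t_k=kh$. The components $\eta_{k,l}$ are independent, with mean zero and variance at most $s^2$. Their laws are otherwise arbitrary. The noise intensity is $\gamma=s\sqrt h$.
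\item \emph{Continuous data:} $dY=x\,dt+\gamma\,dW$, with $W$ a standard Brownian motion. We then set $h=0$ in all bounds.
\end{itemize}
For a constant gain matrix $K$, the noise-free nudged system is
\begin{equation}\label{eq:nudge}
\dot v=\mathcal F_\theta(x,v)+K(x-Pv)=:M_\theta(x)v+b_\theta(x).
\end{equation}
Unlike the system in \cite{AOT}, it is linear in $v$. Both $M_\theta$ and $b_\theta$ are affine in $x$. Let $B^l_\theta$ be the derivative of $M_\theta(x)$ with respect to the $l$th coordinate of $x$.

\subsection{Parameter Recovery Method}

If $v$ solves \eqref{eq:nudge} and $S=vv^T$, then $Z=(v,S)$ solves $\dot Z=H_\theta(x,Z)$, where
\[
H_\theta(x,Z)=\big(Mv+b,\;\; MS+SM^T+bv^T+vb^T\big),\qquad M=M_\theta(x),\quad b=b_\theta(x).
\]
Moreover $|Pv-x|^2-|x|^2$ equals
\[
\ell(x,Z)=\operatorname{tr}(PSP^T)-2x\cdot Pv .
\]
Both $H_\theta$ and $\ell$ are bi-affine in $(x,Z)$. Let $a_0,\dots,a_{p-1}$ be the Adams--Bashforth weights of order $p\ge1$; they sum to one, and $p=1$ is forward Euler.

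\begin{algorithm}[H]
\caption{Lifted Nudging}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} Observations $y_k$, gain $K$, burn-in $\tau\ge0$ and window length $T\ge1$ (multiples of $h$).
\State Set $Z_0=0$. Omitting terms with negative index, compute
\[ Z_{k+1}=Z_k+h\sum_{j=0}^{p-1}a_jH_\theta(y_{k-j},Z_{k-j}). \]
\State Form $\displaystyle \hat J(\theta)=\frac hT\sum_{\tau\le t_k<\tau+T}\ell(y_k,Z_k)$.
\State \textbf{Output:} A measurable minimizer $\hat\theta$ of $\hat J$ on $\Theta$, and $\hat u=v_k(\hat\theta)$ at $t_k=\tau+T$.
\end{algorithmic}
\end{algorithm}

For continuous data, replace $x\,dt$ by $dY$ in $H_\theta(x,Z)\,dt$ and in $\ell(x,Z)\,dt$, and integrate in the It\^o sense. With noisy data, $S$ differs from $vv^T$. The difference supplies the bias correction, without any estimate of the noise variance.

\section{Results}\label{sec:results}

\subsection{The General Error Bound}

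We need a stability condition and an excitation condition. Fix an upper bound $\bar\gamma>0$ for the noise intensity. The stability condition is that, for some inner product $\langle\cdot,\cdot\rangle_Q$ and some $\alpha>0$,
\begin{equation}\label{S}
2\langle M_\theta(x)e,e\rangle_Q+2\bar\gamma^2\sum_l|B^l_\theta e|_Q^2\le-\alpha|e|_Q^2
\qquad(\theta\in\Theta,\ |x|\le R,\ e\in\R^n).\tag{S}
\end{equation}

Let $G(u)$ be the average of $\partial_\theta f(u)$ over the segment from $\tht$ to $\theta$, so that $f_\theta(u)-f_{\tht}(u)=G(u)(\theta-\tht)$. The error $e=v-u$ of \eqref{eq:nudge} solves
\begin{equation}\label{eq:err}
\dot e=M_\theta(x)e+G(u)\delta
\end{equation}
with $\delta=\theta-\tht$. Now let $\delta\in\R^d$ be arbitrary. Call an admissible pair \emph{identifying} if, for every $\theta\in\Theta$, the only solution $(e,\delta)$ of \eqref{eq:err} with $Pe\equiv0$ on $[0,1]$ is zero. Given a compact set $\cK$ of identifying pairs and $\kappa>0$, the excitation condition is
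\begin{equation}\label{E}
\operatorname{Leb}\{t\in[\tau,\tau+T-1]:(\tht,u(t))\in\cK\}\ge\kappa T.\tag{E}
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{S}, and fix $p$, $\cK$ and $\kappa$. There are $C,c,h_0>0$ such that, for all $\gamma\le\bar\gamma$, all $h\le h_0$, and every admissible trajectory and window satisfying \eqref{E},
\[
\E|\hat\theta-\tht|^2\le C\mathcal E,\qquad
\mathcal E:=\frac{\gamma^2}{T}+h^{2p}+\frac{e^{-c\tau}}{T^2}.
\]
The state estimate satisfies $\E|\hat u-u(\tau+T)|^2\le C(\gamma^2+\mathcal E)$.
\end{theorem}

For discrete data, $\gamma^2/T$ is $s^2$ divided by the number of observation times in the window. The term $h^{2p}$ is the truncation error, whose order we are free to choose. The bound controls both the bias and the variance of $\hat\theta$.

If $M_\theta$ is independent of $\theta$ and $b_\theta$ is affine in $\theta$, then $v_k$ is affine in $\theta$, while $S_k$ and $\hat J$ are quadratic. Hence $(d+1)(d+2)/2$ copies of the recursion determine $\hat J$ exactly, and no data need be stored. This covers $(\sigma,\rho)$ in Lorenz '63 and the $\theta_i$ in Lorenz '96. Three copies suffice for each problem tested in \cite{WCH}.

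For general parameter dependence we use a safeguarded Newton step, in the spirit of the AV method. Fix a finite $\varrho$-net of $\Theta$ and any $\theta^{(0)}\in\Theta$. Divide time into consecutive epochs of lengths $2T_i$, where $T_i=2^iT_0$ and $i\ge0$. In epoch $i$, restart Algorithm~\ref{alg} with $\tau=T=T_i$, and do the following.
\begin{enumerate}
\item Compute $\hat J$ on the net, and let $g^{(i)}$ be the best net point.
\item Compute the second-order Taylor polynomial of $\hat J$ at $\theta^{(i)}$ by differentiating the recursion.
\item Let $\theta^{(i+1)}$ minimize this polynomial over $\{\theta\in\Theta:|\theta-g^{(i)}|\le\sqrt\varrho\}$.
\end{enumerate}
The memory and the work per observation are constant.

\begin{corollary}\label{cor:online}
In the setting of Theorem~\ref{thm:main}, let \eqref{E} hold on the second half of every epoch, and let $\varrho$ be a sufficiently small constant. The estimate available at time $t\ge2T_0$ has mean square error at most $C(\gamma^2/t+h^{2p}+t^{-4})$, where $C$ also depends on $T_0$ and $\varrho$. For continuous data it converges to $\tht$ almost surely.
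\end{corollary}

\subsection{Lorenz '63}

Let $\beta_0$ be the least value of $\beta$ in $\Theta$. Let $\cK_\kappa$ be the compact set of admissible pairs with $\max_{[0,1]}x\ge\kappa$ and $\min_{[0,1]}x\le-\kappa$. With this set, \eqref{E} says that the trajectory switches lobes with positive frequency.

\begin{theorem}\label{thm:63}
\begin{enumerate}
\item[(a)] For any $\bar\gamma$, condition \eqref{S} holds with $K=(\mu,\mu^2,0)^T$ whenever
\[
\mu\ge3+\beta_0+\frac{13R^2/\beta_0+3\bar\gamma^2}{\omega},\qquad \omega=\min\Big(1,\frac{\beta_0}{4\bar\gamma^2}\Big).
\]
If $\bar\gamma^2<\min(1,\beta_0)$, it also holds with the usual gain $K=(\mu,0,0)^T$ for every $\mu>0$.
\item[(b)] An admissible pair is identifying if $x$ changes sign on $[0,1]$. Thus Theorem~\ref{thm:main} applies with $\cK=\cK_\kappa$.
\item[(c)] At the standard values there is $\kappa>0$ with the following property. For Lebesgue-almost every initial state in the basin of the Lorenz attractor, and any $R$ bounding its trajectory, \eqref{E} holds with $\cK_\kappa$ for all large $T$ and all $\tau\le3T$.
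\end{enumerate}
\end{theorem}

For scale, CHL failed to converge in \cite{WCH} at $s=0.1$ and $h=0.01$, that is, at $\gamma^2=10^{-4}$.

\subsection{Lorenz '96}

Let $d_0=\min_jd_j$, and let $g^2$ be the largest of the sums $\sum_j\lambda_{ij}^2$ and $\sum_j(\lambda'_{ij})^2$. Put
\[
\omega=\min\Big(1,\frac{d_0}{4\bar\gamma^2g^2}\Big),\qquad
g_\omega^2=\max_i\sum_j(\omega\lambda_{ij}-\lambda'_{ij})^2,\qquad
\Gamma_i=\sum_j\frac{\lambda_{ij}^2}{d_j}.
\]
Let $\chi_i$ be the positive root of $\tht_i\chi+\Gamma_i\chi^3=F$.

\begin{theorem}\label{thm:96}
\begin{enumerate}
\item[(a)] For any $\bar\gamma$, condition \eqref{S} holds with $K=\mu P^T$ whenever
\[
\mu\ge2R+4\bar\gamma^2+\frac{d_0}2+\frac{\bar\gamma^2g^2+g_\omega^2R^2/d_0}{\omega}.
\]
\item[(b)] An admissible pair is identifying if no $u_i$ vanishes identically on $[0,1]$.
\item[(c)] Let $N=4$ and $\lambda=\lambda'$. Every admissible pair is identifying provided its parameter satisfies
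\begin{equation}\label{eq:nd}
(F-\chi_i^2)^2<4F\,\tht_{i+2}\,\chi_i\qquad(i=1,\dots,4).
\end{equation}
This open condition holds for the standard model.
\end{enumerate}
\end{theorem}

For the standard model, let $\cK$ consist of all admissible pairs with $\tht$ in a small compact neighborhood of the standard values. Then \eqref{E} holds with $\kappa=1/2$ for all $\tau\ge0$ and $T\ge2$. Theorem~\ref{thm:main} therefore applies to every trajectory, with no excitation assumption.

Identifiability also follows. If a second solution has the same large-scale variables on $[0,1]$, the difference solves \eqref{eq:err} with $Pe\equiv0$. So the two solutions have the same damping coefficients and the same small-scale variables.

\subsection{Comparison with Stochastic Methods}

\begin{theorem}\label{thm:lower}
Let the data be continuous, or discrete with $N(0,s^2)$ noise. Consider either the standard Lorenz '96 model with at least one $\theta_i$ unknown, or Lorenz '63 with at least two parameters unknown. Let $\Theta$ contain the standard values in its interior. Take $R$ large, $\kappa$ small, and $\cK$ as above. There are $c,T_*>0$ such that, for $T\ge T_*$ and $0<\gamma\le\bar\gamma$, every possibly randomized estimator $\tilde\theta$ based on the data in $[0,2T)$ satisfies
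\[
\sup\E|\tilde\theta-\tht|^2\ge c\,\gamma^2/T .
\]
The supremum is over admissible pairs satisfying \eqref{E} with $\tau=T$.
\end{theorem}

Theorem~\ref{thm:main} is uniform over the same class. So whenever the truncation and transient terms are at most $\gamma^2/T$, no method improves on Algorithm~\ref{alg} by more than a constant factor in the worst case. This includes all the stochastic methods of \cite{WCH}, with any ensemble size.

\subsection{Comparison with Earlier Deterministic Methods}

Two short calculations show why the earlier algorithms have to be modified.

First, consider the CHL update for $\sigma$ in \cite{WCH}, with a Gaussian observation $y$ in place of $x_1$. Let $(\hat x_1,\hat x_2)$ be the forecast, and put $D=\hat x_2-\hat x_1$ and $\zeta=(\hat x_1-y)/(1+\mu h)$. After the corrector step used there, the increment of $\sigma$ is $-\mu\zeta/(D+\mu h\zeta)$. Given the past, $\zeta$ has a positive density, and the increment has a simple pole if $D\ne0$. The conditional expectation of the absolute error is then infinite, for every $s>0$.

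Second, time averaging alone leaves a bias. Take $\dot u=F-\tht u$ at its equilibrium, with standard nudging $dv=(F-\theta v)\,dt+\mu(dY-v\,dt)$. The stationary mean and variance of $v$ give the long-time misfit, up to a constant independent of $\theta$:
\[
\frac{u^2(\theta-\tht)^2}{(\theta+\mu)^2}+\frac{\mu^2\gamma^2}{2(\theta+\mu)} .
\]
This is strictly decreasing for $0<\theta<\tht+\mu^2\gamma^2/(4u^2)$. Its minimizer therefore misses $\tht$ even with unlimited data.

\section{Conclusions \& Future Work}

The noise floor seen in \cite{WCH} can be removed without ensembles, and the resulting deterministic algorithm has the optimal worst-case rate. The analysis has three limits. The constants $C$ and $h_0$ depend on the gain and on a compactness argument, so the theorems do not rank methods at a given step size on a short record. The lower bound concerns the worst trajectory in the class, and does not cover Lorenz '63 with a single unknown. Finally, \eqref{eq:true} excludes products of two hidden variables, which occur in the Navier--Stokes equations.

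\appendix

\section{Derivation of the General Error Bound}\label{app:main}

Write $\|\xi\|^2=\E|\xi|^2$. The constants $c,C>0$ may change from line to line. They do not depend on $\theta$, $\gamma$, $h$, $\tau$, $T$, the noise law or the admissible trajectory. We take $h$ small throughout.

\subsection{Stability}

Fix an integer $q>d/2+2$. Stack the derivatives $\partial_\theta^\nu v$ with $|\nu|\le q$ by increasing order, followed by the derivatives $\partial_\theta^\nu S$ in the same order. Call the result $z$. Differentiating Algorithm~\ref{alg} shows that $z_k$ obeys the same scheme, with a bi-affine field $\bM(x)z+\bb(x)$. Let $\bB^l$ and $\bb^l$ be the derivatives of $\bM$ and $\bb$ in the $l$th coordinate of $x$.

\begin{lemma}\label{lem:lift}
After a fixed linear change of coordinates, for $\theta\in\Theta$ and $|x|\le R$,
\[
2\langle\bM(x)z,z\rangle+\bar\gamma^2\sum_l|\bB^lz|^2\le-\tfrac\alpha2|z|^2 .
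\]
\end{lemma}

\begin{proof}
Choose coordinates for $v$ in which $Q$ is Euclidean, and transform $S$ like $vv^T$. In the Frobenius norm,
\[
\langle MS+SM^T,S\rangle=\langle MS,S\rangle+\langle MS^T,S^T\rangle,\qquad
|B^lS+S(B^l)^T|^2\le2|B^lS|^2+2|B^lS^T|^2 .
\]
Apply \eqref{S} to the columns of $S$ and of $S^T$. This gives the inequality for the map $S\mapsto MS+SM^T$, with $2\alpha$ in place of $\alpha/2$. For the map $v\mapsto Mv$ it holds with $\alpha$.

By Leibniz's rule, $\bM(x)$ is block lower triangular, and each diagonal block is one of these two maps. Multiply the $j$th block of $z$ by $\epsilon^j$. The off-diagonal blocks of $\bM(x)$ and $\bB^l$ become $O(\epsilon)$, uniformly in $\theta$ and $|x|\le R$. Take $\epsilon$ small.
\end{proof}

\begin{lemma}\label{lem:stab}
Let each $\xi_k$ be a square-integrable function of $(\eta_i)_{i<k}$. Suppose that for $k\ge k_0$,
\[
\xi_{k+1}=\xi_k+h\sum_{j=0}^{p-1}a_jg_{k-j},\qquad\text{where}\quad
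g_i=\bM(x_i)\xi_i+\sum_l\eta_{i,l}(\bB^l\xi_i+w_{i,l})
\]
and the $w_{i,l}$ are deterministic with $|w_{i,l}|\le w$. Set $\xi_i=g_i=0$ for $i<0$. Then
\[
\|\xi_k\|^2\le Ce^{-c(t_k-t_{k_0})}\max_{k_0-p<i\le k_0}\|\xi_i\|^2+C\gamma^2w^2\qquad(k\ge k_0).
\]
\end{lemma}

\begin{proof}
Define
\[
r_k=h\sum_{j=1}^{p-1}(a_j+\dots+a_{p-1})g_{k-j},\qquad \zeta_k=\xi_k+r_k,\qquad U_k=\sum_{j=1}^{p-1}2^{-j}\|\xi_{k-j}\|^2 .
\]
Since $\sum_ja_j=1$, we have $\zeta_{k+1}=\zeta_k+hg_k$. Since $h^2s^2=h\gamma^2$, we also have
\begin{equation}\label{eq:r}
\|r_k\|^2\le Ch(U_k+\gamma^2w^2).
\end{equation}
The noise $\eta_k$ is independent of $(\zeta_k,\xi_k)$. Lemma~\ref{lem:lift} and Young's inequality therefore give
\begin{align*}
\|\zeta_{k+1}\|^2&\le\|\zeta_k+h\bM(x_k)\xi_k\|^2+h\gamma^2\sum_l\|\bB^l\xi_k+w_{k,l}\|^2\\
&\le\|\zeta_k\|^2-\tfrac\alpha4h\|\xi_k\|^2+Ch(\|r_k\|^2+\gamma^2w^2).
\end{align*}
Put $c_1=\alpha/16$. Using $\|\zeta_k\|^2\le2\|\xi_k\|^2+2\|r_k\|^2$ and \eqref{eq:r}, we obtain
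\[
\|\zeta_{k+1}\|^2\le(1-c_1h)\|\zeta_k\|^2-2c_1h\|\xi_k\|^2+Ch^2U_k+Ch\gamma^2w^2 .
\]
Also $U_{k+1}\le(\|\xi_k\|^2+U_k)/2$. So for small $h$, the quantity $V_k=\|\zeta_k\|^2+c_1hU_k$ satisfies
\[
V_{k+1}\le(1-c_1h)V_k+Ch\gamma^2w^2 .
\]
By \eqref{eq:r}, $\|\xi_k\|^2\le C(V_k+\gamma^2w^2)$ and $V_{k_0}\le C(\max_{k_0-p<i\le k_0}\|\xi_i\|^2+\gamma^2w^2)$. Iterating proves the claim.
\end{proof}

Consider the noise-free recursion with a forcing term,
\begin{equation}\label{eq:forced}
\xi_{k+1}=\xi_k+h\sum_ja_j\bM(x_{k-j})\xi_{k-j}+\phi_k\quad(k\ge-1),\qquad \xi_k=0\quad(k<0).
\end{equation}
Apply Lemma~\ref{lem:stab}, with zero noise, to the response to a single impulse. Superposition gives deterministic matrices $\Phi_{k,i}$ with
\begin{equation}\label{eq:green}
\xi_k=\sum_{i<k}\Phi_{k,i}\phi_i,\qquad|\Phi_{k,i}|\le Ce^{-c(t_k-t_i)} .
\end{equation}

\subsection{Bias and Variance}

Let $v^*_\theta$ solve \eqref{eq:nudge} with $v^*_\theta(0)=u(0)$. Let $z^*$ be the stack formed from $(v^*_\theta,v^*_\theta v_\theta^{*T})$. It solves $\dot z^*=\bM(x)z^*+\bb(x)$, so it is bounded by Lemma~\ref{lem:lift}. Its time derivatives up to order $p+1$ are bounded too, because $u$ is a bounded solution of a polynomial equation. Below, $\sum'$ denotes the sum over $\tau\le t_k<\tau+T$.

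\begin{lemma}\label{lem:bv}
We have $\|z_k-z^*(t_k)\|\le C(\gamma+h^p+e^{-ct_k})$. For each fixed bi-affine scalar function $L$,
\[
\Big\|\frac hT{\sum}'\big[L(y_k,z_k)-L(x_k,z^*(t_k))\big]\Big\|^2\le C\mathcal E .
\]
The same bounds hold for continuous data, with It\^o integrals in place of sums.
\end{lemma}

\begin{proof}
\emph{Mean.} The scheme is explicit, so $z_k$ is independent of $y_k$. By induction it is square integrable. Put $\bar z_k=\E z_k$. Every bi-affine function $A$ satisfies
\[
\E A(y_k,z_k)=A(x_k,\bar z_k).
\]
Hence $\bar z_k$ is exactly the output of the scheme with noise-free data.

The difference $\bar z_k-z^*(t_k)$, extended by zero to $k<0$, solves \eqref{eq:forced}. Its forcing is $\phi_{-1}=-z^*(0)$, then $O(h)$ for $0\le k<p-1$, and then the local truncation error $O(h^{p+1})$. By \eqref{eq:green},
\[
|\bar z_k-z^*(t_k)|\le C(h^p+e^{-ct_k}).
\]
The average in the lemma therefore has mean $O(h^p+e^{-c\tau}/T)$.

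\emph{Variance.} The fluctuation $\xi_k=z_k-\bar z_k$ satisfies the hypotheses of Lemma~\ref{lem:stab}, with zero initial values and bounded $w_{k,l}=\bB^l\bar z_k+\bb^l$. So $\|\xi_k\|\le C\gamma$, which proves the first claim and shows that $\|z_k\|\le C$. Consequently
\[
n_k=\sum_l\eta_{k,l}(\bB^lz_k+\bb^l),\qquad n'_k=L(y_k,z_k)-L(x_k,z_k)
\]
are martingale differences with $\|n_k\|+\|n'_k\|\le Cs$.

Now $\xi_k$ solves \eqref{eq:forced} with $\phi_k=h\sum_ja_jn_{k-j}$, where $n_i=0$ for $i<0$. Also
\[
L(y_k,z_k)-L(x_k,\bar z_k)=n'_k+L_k\cdot\xi_k
\]
for bounded deterministic vectors $L_k$. Inserting \eqref{eq:green} and exchanging sums gives
\[
h{\sum}'L_k\cdot\xi_k=h\sum_{0\le t_i<\tau+T}A_i\cdot n_i,\qquad |A_i|\le C\min(1,e^{-c(\tau-t_i)}),
\]
with $A_i$ deterministic. Martingale differences are orthogonal. So this sum and $h\sum'n'_k$ each have second moment at most $Ch^2s^2(T+1)/h\le C\gamma^2T$. Division by $T^2$ proves the second claim.

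\emph{Continuous data.} The mean $\bar z$ solves the noise-free equation, so $|\bar z-z^*|\le Ce^{-ct}$. The fluctuation solves
\[
d\xi=\bM(x)\xi\,dt+\gamma\sum_l(\bB^lz+\bb^l)\,dW_l,\qquad\xi(0)=0 .
\]
It\^o's formula and Lemma~\ref{lem:lift} give $\frac d{dt}\|\xi\|^2\le-c\|\xi\|^2+C\gamma^2$, so $\|\xi\|\le C\gamma$. The propagator of $\bM(x(t))$ is deterministic and satisfies $|\Phi(t,t')|\le Ce^{-c(t-t')}$. We have
\[
\xi(t)=\gamma\sum_l\int_0^t\Phi(t,t')\big(\bB^lz(t')+\bb^l\big)\,dW_l(t').
\]
The preceding calculation now applies, with the stochastic Fubini theorem for the exchange of sums and the It\^o isometry for orthogonality.
\end{proof}

\subsection{The Noise-Free Cost}

Let $J(\theta)=\frac hT\sum'|Pv^*_\theta(t_k)-x_k|^2$, or the corresponding time average if $h=0$.

\begin{lemma}\label{lem:coer}
Under \eqref{E}, $\;c|\theta-\tht|^2\le J(\theta)\le C|\theta-\tht|^2$ for all $\theta\in\Theta$.
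\end{lemma}

\begin{proof}
For solutions of \eqref{eq:err}, $\int_0^1|Pe|^2dt$ is a quadratic form in $(e(0),\delta)$. It depends continuously on $((\tht,u(0)),\theta)$, and it is positive definite at each point of the compact set $\cK\times\Theta$. So it is at least $c|\delta|^2$ there.

Now take $e=v^*_\theta-u$ and $\delta=\theta-\tht$. By time translation, $\int_t^{t+1}|Pe|^2\ge c|\delta|^2$ whenever $(\tht,u(t))\in\cK$. Hence
\[
\int_\tau^{\tau+T}|Pe|^2\ge\int_\tau^{\tau+T-1}\!\!\int_t^{t+1}|Pe(t')|^2\,dt'\,dt\ge c\kappa T|\delta|^2 .
\]
Since $e(0)=0$, condition \eqref{S} gives $|e|+|\dot e|\le C|\delta|$. This proves the upper bound. It also shows that $J$ differs from $T^{-1}\int_\tau^{\tau+T}|Pe|^2$ by at most $Ch|\delta|^2$, which gives the lower bound for small $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $\Delta=\hat J-J+\frac hT\sum'|x_k|^2$ and $\Xi=\|\Delta\|_{C^2(\Theta)}$, using integrals if $h=0$. For $|\nu|\le q$, the derivative $\partial_\theta^\nu\Delta(\theta)$ is an average of the form in Lemma~\ref{lem:bv}. The Sobolev embedding $H^q(\Theta)\subset C^2(\Theta)$ gives
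\begin{equation}\label{eq:Xi}
\E\,\Xi^2\le C\sum_{|\nu|\le q}\int_\Theta\E|\partial_\theta^\nu\Delta|^2\,d\theta\le C\mathcal E .
\end{equation}
For continuous data we use the version of the solution that is smooth in $\theta$, whose derivatives solve the differentiated equations \cite{Kunita}.

Since $\hat J(\hat\theta)\le\hat J(\tht)$ and $J(\tht)=0$, Lemma~\ref{lem:coer} yields
\begin{equation}\label{eq:basic}
c|\hat\theta-\tht|^2\le J(\hat\theta)\le\Delta(\tht)-\Delta(\hat\theta)\le C\,\Xi\,|\hat\theta-\tht| .
\end{equation}
Together with \eqref{eq:Xi}, this proves the parameter bound.

At $t_k=\tau+T$, the same embedding and the first claim of Lemma~\ref{lem:bv} give $\E\sup_\theta|v_k(\theta)-v^*_\theta(t_k)|^2\le C(\gamma^2+\mathcal E)$. The state bound follows because $|v^*_\theta-u|\le C|\theta-\tht|$. \qed

\subsection{Proof of Corollary~\ref{cor:online}}

Let $\Xi_i$ be the value of $\Xi$ in epoch $i$, and let $\delta_i=|\theta^{(i)}-\tht|$.

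Suppose $\Xi_i\le\varrho$. Compare $g^{(i)}$ with a net point within $\varrho$ of $\tht$. Lemma~\ref{lem:coer} gives
\[
c|g^{(i)}-\tht|^2\le C\varrho^2+C\varrho\,(|g^{(i)}-\tht|+\varrho).
\]
So $|g^{(i)}-\tht|\le C\varrho\le\sqrt\varrho$ for small $\varrho$. Thus $\tht$ is feasible in step 3, and $\delta_{i+1}\le2\sqrt\varrho$.

The third derivatives of $J$ are bounded, since $q\ge3$. The Taylor polynomial $\mathcal T$ of step 2 therefore satisfies $|\nabla(\mathcal T-J)(\theta)|\le C(|\theta-\theta^{(i)}|^2+\Xi_i)$. Repeating \eqref{eq:basic} with $\mathcal T-J$ in place of $\Delta$ gives
\[
\delta_{i+1}\le C(\delta_i^2+\delta_{i+1}^2+\Xi_i),
\]
with $C$ independent of $\varrho$. If also $\Xi_{i-1}\le\varrho$, then $\delta_i\le2\sqrt\varrho$. For small $\varrho$ we conclude that $\delta_{i+1}\le\delta_i/4+C\Xi_i$.

If instead $\Xi_i$ or $\Xi_{i-1}$ exceeds $\varrho$, then $\delta_{i+1}\le(\Xi_i+\Xi_{i-1})\operatorname{diam}(\Theta)/\varrho$. With $\varrho$ now fixed, we have in all cases
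\[
\delta_{i+1}\le\tfrac14\delta_i+C(\Xi_i+\Xi_{i-1})\qquad(i\ge1).
\]
Take $L^2$ norms, use \eqref{eq:Xi}, and iterate. This gives $\|\delta_{i+1}\|\le C(\gamma T_i^{-1/2}+h^p+4^{-i})$. The estimate $\theta^{(i+1)}$ is in use at times comparable to $T_i$, which proves the bound. If $h=0$, then $\sum_i\E\delta_i^2<\infty$, so $\delta_i\to0$ almost surely. \qed

\section{Derivations for the Lorenz '63 System}\label{app:63}

\emph{Proof of Theorem~\ref{thm:63}(a).} Here $Be=(0,-e_3,e_2)$. With $K=(\mu,\mu^2,0)^T$,
\[
Me=(e_2-\mu e_1,\;-\mu^2e_1-e_2-xe_3,\;xe_2-\beta e_3).
\]
Put $\hat e=\mu e_1$, $V=\hat e^2-\hat ee_2+e_2^2$ and $|e|_Q^2=\omega V+e_3^2$. Completing squares gives $|2e_2-\hat e|\le2\sqrt V$ and $e_2^2\le4V/3$. Along $\dot e=Me$,
\[
\dot V=-\mu V-(2e_2-\hat e)(e_2+xe_3).
\]
Since $\omega\le1$ and $2\bar\gamma^2\omega\le\beta_0/2$, it follows that
\begin{align*}
2\langle Me,e\rangle_Q&\le-\omega(\mu-3)V+5R\sqrt V|e_3|-2\beta_0e_3^2,\\
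2\bar\gamma^2|Be|_Q^2&=2\bar\gamma^2(\omega e_3^2+e_2^2)\le\tfrac12\beta_0e_3^2+3\bar\gamma^2V .
\end{align*}
Add these and use $5R\sqrt V|e_3|\le\frac12\beta_0e_3^2+13R^2V/\beta_0$. This gives \eqref{S} with $\alpha=\beta_0$.

For $K=(\mu,0,0)^T$, put $b_0=\min(1,\beta_0)-\bar\gamma^2>0$ and $|e|_Q^2=\mu b_0e_1^2+e_2^2+e_3^2$. The left side of \eqref{S} is at most
\[
2\mu b_0e_1e_2-2\mu^2b_0e_1^2-2b_0(e_2^2+e_3^2)\le-\mu^2b_0e_1^2-b_0(e_2^2+e_3^2).
\]
So \eqref{S} holds with $\alpha=\min(\mu,b_0)$.

\emph{Proof of (b).} If $e_1\equiv0$, then \eqref{eq:err} reads
\[
e_2=\delta_\sigma x,\qquad\dot e_2=\delta_rx-e_2-xe_3,\qquad\dot e_3=xe_2-\beta e_3-\delta_\beta u_3 .
\]
Hence $\delta_\sigma\dot x=(\delta_r-\delta_\sigma-e_3)x$. A solution of a scalar homogeneous linear equation cannot change sign, so $\delta_\sigma=0$ and $e_2\equiv0$. The analytic function $x$ has isolated zeros, so $e_3\equiv\delta_r$. The last equation becomes $\beta\delta_r+\delta_\beta u_3\equiv0$.

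Suppose $u_3$ were constant. Then $xu_2=\beta^\dagger u_3$ would be constant, and this constant is zero because $x$ has a zero. So $u_2\equiv0$ and $\dot x=-\sigma^\dagger x$, which again forbids a sign change. Therefore $u_3$ is not constant. It follows that $\delta_\beta=\delta_r=0$ and $e\equiv0$.

\emph{Proof of (c).} We use three published facts about the standard values.
\begin{itemize}
\item The system has a transitive singular-hyperbolic attractor $\Lambda$ containing the origin \cite{Tucker}.
\item There is an invariant probability measure $\mathfrak m$ with support $\Lambda$, such that time averages of continuous functions converge to their $\mathfrak m$-integrals for Lebesgue-almost every point of the basin \cite{APPV}.
\item Periodic orbits are dense in $\Lambda$, and all of them are hyperbolic \cite{AP}.
\end{itemize}
The attractor contains both branches of the unstable manifold of the origin, and $x$ initially has opposite signs on them. A dense orbit in $\Lambda$ therefore has a sign change. So for some $\kappa_0>0$ the open set
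\[
O=\Big\{u(0):\ \max_{[0,1]}x>\kappa_0,\ \ \min_{[0,1]}x<-\kappa_0\Big\}
\]
meets $\Lambda$. Choose a continuous $\psi$ with $0\le\psi\le1_O$ and $\bar\psi=\int\psi\,d\mathfrak m>0$. For almost every point of the basin, $\int_\tau^{\tau+T-1}\psi(u(t))\,dt=\bar\psi T+o(T)$, uniformly in $\tau\le3T$. Take $\kappa=\min(\kappa_0,\bar\psi/2)$. \qed

\section{Derivations for the Lorenz '96 System}\label{app:96}

\emph{Proof of Theorem~\ref{thm:96}(a).} Split $e$ into its large-scale part $e'$ and its small-scale part $e''$. Put $|e|_Q^2=\omega|e'|^2+|e''|^2$. The vector $B^le$ has the entry $e_{l+2}-e_{l-1}$ at site $l+1$, the entry $\sum_j\lambda_{lj}e_{lj}$ at site $l$, and the entries $-\lambda'_{lj}e_l$ at $(l,j)$. By Cauchy--Schwarz,
\begin{align*}
2\langle Me,e\rangle_Q&\le\omega(4R-2\mu)|e'|^2+2g_\omega R|e'||e''|-2d_0|e''|^2,\\
\sum_l|B^le|_Q^2&\le(4\omega+g^2)|e'|^2+\omega g^2|e''|^2 .
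\end{align*}
We have $2g_\omega R|e'||e''|\le\frac12d_0|e''|^2+2g_\omega^2R^2|e'|^2/d_0$ and $2\bar\gamma^2\omega g^2\le d_0/2$. This gives \eqref{S} with $\alpha=d_0$.

\emph{Proof of (b).} If $e'\equiv0$, then \eqref{eq:err} gives $e_{ij}(t)=e_{ij}(0)\exp(-d_jt)$ and
\[
u_i(t)\Big(\sum_j\lambda_{ij}e_{ij}(0)\exp(-d_jt)-\delta_i\Big)=0 .
\]
The bracket vanishes on an interval where $u_i\ne0$. The functions $1$ and $\exp(-d_jt)$ are linearly independent there. So $\delta_i=0$ and $e_{ij}(0)=0$.

\emph{Proof of (c).} Suppose some $u_i$ vanishes on $[0,1]$, and relabel the sites cyclically so that $i=1$. By analyticity, $u_1=0$ for all $t\ge0$. Write $\theta$ for $\tht$. Put $X_{ij}=-\lambda_{ij}u_{ij}$ and $X_i=\sum_jX_{ij}$. Then $\dot X_{ij}=-d_jX_{ij}+\lambda_{ij}^2u_i^2$, so $\liminf_{t\to\infty}X_i\ge0$. The equations at sites $1$, $2$ and $4$ are
\begin{equation}\label{eq:red}
u_4(u_3-u_2)=F,\qquad\dot u_2=F-(\theta_2+X_2)u_2,\qquad\dot u_4=F-u_2u_3-(\theta_4+X_4)u_4 .
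\end{equation}

We first show that $u_2\to\chi:=\chi_2$. For large $t$ we have $\dot u_2\ge F$ whenever $u_2\le0$, so $u_2$ is eventually positive. Put $\tilde X_j=X_{2j}-\lambda_{2j}^2\chi^2/d_j$. By the definition of $\chi$,
\[
\frac{\dot u_2}{u_2}=\frac F{u_2}-\frac F\chi-\sum_j\tilde X_j,\qquad
\frac{d\tilde X_j}{dt}=-d_j\tilde X_j+\lambda_{2j}^2(u_2^2-\chi^2).
\]
The function $\mathcal L=\frac12u_2^2-\chi^2\log u_2+\sum_j\tilde X_j^2/(2\lambda_{2j}^2)$ is bounded below, and
\[
\dot{\mathcal L}=-\frac{F(u_2+\chi)}{\chi u_2}(u_2-\chi)^2-\sum_j\frac{d_j\tilde X_j^2}{\lambda_{2j}^2}\le-\frac F\chi(u_2-\chi)^2 .
\]
So $(u_2-\chi)^2$ is integrable. Since $\dot u_2$ is bounded, $u_2\to\chi$.

The first equation in \eqref{eq:red} gives $u_4\neq0$ and $u_3=u_2+F/u_4$. Substituting this in the third, we find for large $t$ that
\[
\frac{d|u_4|}{dt}\le|F-u_2^2|-\frac{Fu_2}{|u_4|}-(\theta_4+X_4)|u_4|\le|F-u_2^2|-2\sqrt{Fu_2(\theta_4+X_4)} .
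\]
By \eqref{eq:nd}, the right side has a negative upper limit. This is impossible because $|u_4|\ge0$. So no $u_i$ vanishes on $[0,1]$, and (b) applies.

It remains to check \eqref{eq:nd} for the standard model. The first reading has $\Gamma_1=\Gamma_4\approx0.273$ and $\Gamma_2=\Gamma_3\approx0.091$. The second has $\Gamma_i\approx0.229$ for all $i$. Evaluating the increasing cubic $\tht_i\chi+\Gamma_i\chi^3$ at the endpoints below locates its root.
\begin{itemize}
\item For $i=1,4$ we have $\tht_i\in[1.2,1.25]$ and $\Gamma_i\in[0.2,0.3]$, so $\chi_i\in[2,2.3]$. Hence $(5-\chi_i^2)^2/\chi_i\le\frac12<8\le20\,\tht_{i+2}$.
\item For $i=2,3$ we have $\tht_i\in[0.4,0.45]$ and $\Gamma_i\in[0.09,0.3]$, so $\chi_i\in[2,3.5]$. Hence $(5-\chi_i^2)^2/\chi_i<16<24\le20\,\tht_{i+2}$. \qed
\end{itemize}

\section{Derivation of the Lower Bound}\label{app:lower}

We use Le Cam's two-point method \cite{Tsybakov}. For each small $\delta>0$ we construct parameters $\theta^\pm$ at distance $2\delta$, with trajectories in the stated class, such that
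\begin{equation}\label{eq:close}
\sup_{t\ge0}|x^+(t)-x^-(t)|\le C_0\delta .
\end{equation}

\emph{Lorenz '96.} Vary one unknown coefficient over a short interval around its standard value. The vector field points inward on a fixed large sphere, so by Brouwer's theorem it has an equilibrium inside. The set of pairs (coefficient, equilibrium) is semialgebraic. It therefore has a semialgebraic section, and a semialgebraic function of one variable is $C^1$ outside a finite set \cite{vdD}. So there is a Lipschitz branch of equilibria over some subinterval. Two points on this branch satisfy \eqref{eq:close}. They satisfy \eqref{E} by Theorem~\ref{thm:96}(c).

\emph{Lorenz '63.} Choose a hyperbolic periodic orbit meeting the set $O$ of Appendix~\ref{app:63}. It continues smoothly to parameters near the standard value $\theta^0$. Its first coordinate is $X(\theta,t/\Pi(\theta))$, where the period $\Pi$ and the function $X$ are smooth, and $X$ is $1$-periodic in its second argument.

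Let $w$ range over the unit circle in a plane of unknown parameters. The continuous function $w\mapsto\Pi(\theta^0+\delta w)-\Pi(\theta^0-\delta w)$ is odd, so it has a zero. For this $w$, the orbits at $\theta^\pm=\theta^0\pm\delta w$ have equal periods, which gives \eqref{eq:close}. By continuity, both spend a fixed positive fraction of each period in $\cK_{\kappa_0}$. So \eqref{E} holds for small $\kappa$ and large $T$.

\emph{Conclusion.} In either observation model, \eqref{eq:close} bounds the Kullback--Leibler divergence between the two laws of the data by $TC_0^2\delta^2/\gamma^2$. Take $\delta=\gamma/(C_0\sqrt{2T})$, which is small enough for $T\ge T_*$. By Pinsker's inequality, the total variation distance is at most $1/2$.

The events $\{|\tilde\theta-\theta^\pm|<\delta\}$ are disjoint. So under one of the two laws, the error is at least $\delta$ with probability at least $1/4$. Under that law, $\E|\tilde\theta-\tht|^2\ge\gamma^2/(8C_0^2T)$. \qed

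\end{document}
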